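# The volume product along a centro-affine flow: short proofs and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Qu and Yang stated three theorems on a centro-affine flow of convex hypersurfaces: long-time existence, convergence to a centred ellipsoid, and a classification of eternal solutions. We give a short proof of the first. The other two are false as stated, in every dimension. We prove them under a necessary and sufficient hypothesis, boundedness of the volume product. This hypothesis holds for all origin-symmetric data, and for every initial hypersurface after a suitable translation. The proofs rest on one maximum principle computation and the first variation of volume.

## 1. Introduction

Let $n\ge1$ and $N=n+1$. Let $B\subset\mathbb R^N$ be the unit ball, $\mathbb S=\partial B$ and $\omega=|B|$. A *body* is a compact convex set $K\subset \mathbb R^N$ with the origin in its interior and with smooth boundary of positive curvature. An ellipsoid is *centred* if its centre is the origin.

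Let $X$ parametrize $\partial K$. The centro-affine metric $g$ is defined by the Gauss equation $X_{ab}=\widehat\Gamma^c_{ab}X_c-g_{ab}X$. The Tchebychev function and the Tchebychev field are
$$\psi=\frac{\det(g_{ab})}{\det(X_1,\dots,X_n,X)^2},\qquad T=-\frac1{2n}\nabla\log\psi .$$
The centro-affine area $\mathcal A(K)$ is the volume of $(\partial K,g)$. For a constant $\lambda$, we study bodies $K_t$ whose boundaries move by
$$\partial_tX=\Big(-\frac1{2n}\log\psi+\lambda\Big)X. \tag{1}$$

### Previous work

Jiang, Qu and Yang [8, Theorems 1.1–1.3] state the following.

* **(J1)** Every body generates a unique smooth solution on $[0,\infty)$.
* **(J2)** Along every such solution $T\to0$ smoothly; in this sense the solution converges to a centred ellipsoid.
* **(J3)** Every solution on $(-\infty,\infty)$ with $|T|$ bounded consists of centred ellipsoids.

The case $n=1$ was studied earlier in [9]. I know of no other treatment of these statements. For different centro-affine flows, Ivaki [7] proved convergence to a centred ellipsoid when the centroid or the Santaló point is at the origin.

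In [8], (J1) comes from four a priori estimates for the support function. The arguments for (J2) and (J3) use evolution equations for $g$, $T$ and the cubic form, a Simons-type identity, and an induction over all derivatives of the cubic form. They also use the classification of closed affine spheres and the inequality
$$\mathcal A(K)\le|\mathbb S|, \tag{2}$$
which is quoted for all bodies in [8, Proposition 6.1].

Inequality (2) fails without a condition on the origin. For $0<|a|<1$, Jensen's inequality gives
$$\mathcal A(B+a)=\int_{\mathbb S}(1+a\cdot x)^{-n/2}\,dx>|\mathbb S|.$$
In fact **(J2) and (J3) are false as stated** (Theorem 4 below), so they cannot be proved in that form. We prove them in every case in which their conclusions hold.

### Results

Let $K^\circ$ be the polar body of $K$ with respect to the origin. The *volume product* $P(K)=|K|\,|K^\circ|$ is invariant under $GL(N)$, and equals $\omega^2$ on centred ellipsoids.

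**Theorem 1.** For every body $K_0$, the flow (1) has a unique smooth solution by bodies $K_t$, $t\in[0,\infty)$.

**Theorem 2.** Let $K_t$ be a solution with $\sup_tP(K_t)<\infty$. This is automatic if the solution is origin-symmetric.

(a) If it is defined on $[0,\infty)$, then $\max|\nabla^kT|_g\to0$ as $t\to\infty$, for every $k\ge0$. Moreover $P(K_t)\uparrow\omega^2$, and $A_tK_t\to B$ smoothly for suitable $A_t\in GL(N)$.

(b) If it is defined on $\mathbb R$, then every $K_t$ is a centred ellipsoid. No bound on $T$ is needed.

**Theorem 3.** For a solution on $[0,\infty)$, the following are equivalent.

1. $P(K_t)$ is bounded.
2. Suitable dilates of $K_t$ converge to a single centred ellipsoid, exponentially fast in every $C^k$.
3. $\max|T|_g\to0$.
4. Every $K_t$ satisfies (2).
5. $\mathcal A(K_t)$ is bounded.

Thus the hypothesis of Theorem 2 is necessary. It is also equivalent to the property (2) that the argument of [8] takes for granted.

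**Theorem 4.**

(a) Every body $K$ has an interior point $z$ such that the solution starting at $K-z$ satisfies the conditions of Theorem 3.

(b) If $K_0=B+a$ with $0<|a|<1$, then $P(K_t)\to\infty$, and $\max|T|_g>\frac1{8n(n+2)}$ for all large $t$.

(c) There is a solution on $\mathbb R$ with $|T|_g$ bounded such that no $K_t$ is a centred ellipsoid.

### What is simpler

Sections 2–4 prove Theorems 1 and 2, and replace the proofs of all three statements in [8]. In terms of $F=\frac12(\text{gauge})^2$, the flow is $\partial_tF=F\log\det D^2F$. This equation is invariant under the Legendre transform, so a single upper bound for $\Delta F$ controls $D^2F$ from both sides. That bound does not depend on the initial curvature, so it gives both existence and compactness as $t\to\pm\infty$. Monotonicity of $P$ then identifies the limits.

We use no cubic form estimates, no affine isoperimetric or Blaschke–Santaló inequality, and no quoted classification of affine spheres. From general PDE theory we use maximum principles and, as in [8], short-time existence and the Krylov and Schauder estimates.

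Sections 5 and 6 prove the new Theorems 3 and 4. They are not needed for Theorems 1 and 2.

Several ideas have precedents. The test function in Lemma 5 is of Pogorelov type. Polar bodies and volume products were used for other flows by Stancu [13] and Ivaki [6, 7]. Renormalization by linear maps is as in Andrews [1]. The rigidity step in Lemma 7 is a variant of Brickell's proof [3] of Deicke's theorem [5].

## 2. The flow of the gauge

Let $h$ be the gauge of a body $K$, so that $K=\{h\le1\}$ and $h$ is the support function of $K^\circ$. On $\mathbb R^N\setminus\{0\}$ put
$$F=\tfrac12h^2,\qquad f=\log\det D^2F .$$
These functions are positively homogeneous of degrees $2$ and $0$, and $D^2F=Dh\otimes Dh+hD^2h$ is positive definite. Smooth convergence of bodies means convergence of $F$ in $C^\infty(\mathbb S)$.

Subscripts on functions denote Euclidean derivatives, repeated indices are summed, and $(F^{ij})=(D^2F)^{-1}$. Euler's identity gives $F^{ij}F_j=x_i$. Hence
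$$F^{ij}F_iu_j=ku\quad\text{if $u$ is homogeneous of degree $k$.} \tag{3}$$

Differentiate $F(X)=\frac12$ twice, and use the Gauss equation and Euler's identity. This gives
$$D^2F(X_a,X_b)=g_{ab},\qquad D^2F(X_a,X)=0,\qquad D^2F(X,X)=1.$$
Taking the Gram determinant, we find that on $\partial K$
$$\psi=e^f,\qquad\text{and hence}\qquad 4n^2|T|_g^2=h^2F^{ij}f_if_j. \tag{4}$$

The flow (1) moves each point along its ray, so $X=X_0/h(X_0,t)$. It is therefore equivalent to $\partial_tF=F(f/n-2\lambda)$. We take $t/n$ as the new time, and multiply $F$ by $e^{b(t)}$, where $b'=Nb+2n\lambda$ and $b(0)=0$. The latter only dilates the bodies. The equation becomes
$$\boxed{\ \partial_tF=F\log\det D^2F.\ } \tag{5}$$
From now on a *solution* is a solution of (5). The ball $B$ is stationary. We need three elementary properties.

**Linear invariance.** Let $A\in GL(N)$. Then $e^{b(t)}F(A^{-1}x,t)$ solves (5) if $b'=Nb-2\log|\det A|$. Choosing $b(t_0)=0$ gives a solution that equals $AK_{t_0}$ at time $t_0$ and is a dilate of $AK_t$ at every time. Linear maps preserve $P$, $g$, $T$ and $\operatorname{osc}f=\max f-\min f$.

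**Duality.** The function $F^*$ associated with $K^\circ$ is the Legendre transform of $F$. The map $DF$ takes $K$ bijectively onto $K^\circ$, with Jacobian $e^f$. At $y=DF(x)$ we have
$$F^*=F,\qquad D^2F^*=(D^2F)^{-1},\qquad f^*=-f,\qquad \partial_tF^*=-\partial_tF .$$
So if $K_t$ is a solution, then $K_t^\circ$ is a solution too.

**Comparison.** Put $d(K,\tilde K)=\max|\log(F/\tilde F)|$. At a point where $\log(F/\tilde F)$ attains its maximum $m$, we have $D^2F\le e^mD^2\tilde F$, and so
$$f-\tilde f\le Nm. \tag{6}$$
For two solutions, the left side is $\partial_t\log(F/\tilde F)$. Exchanging their roles as well, we obtain
$$d(K_t,\tilde K_t)\le e^{Nt}d(K_0,\tilde K_0)\qquad(t\ge0). \tag{7}$$
In particular solutions are unique, and origin-symmetry is preserved.

## 3. Existence

Write $\Box=\partial_t-FF^{ij}\partial_i\partial_j$ and $W=\Delta F$. Differentiating $f$ gives
$$f_k=F^{ij}F_{ijk},\qquad \Delta f=F^{ij}W_{ij}-S,\qquad S:=F^{ia}F^{jb}F_{ijk}F_{abk}\ge\frac{|Df|^2}N. \tag{8}$$
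The last inequality is $(\operatorname{tr}M)^2\le N|M|^2$, applied for each $k$.

**Lemma 5.** If a solution on $[0,t_1)$ satisfies $h\le R|x|$, then $W\le C(N,R)\,(1+1/t)$.

*Proof.* Let $q=|Dh|^2=|DF|^2/(2F)$. Both $q$ and $W$ are homogeneous of degree $0$. Convexity of $h$ gives $q\le R^2$ and $q\le W$. By (5) and (8),
$$\Box W=fW+2DF\cdot Df-FS\le fW+\frac{N|DF|^2}F\le(f+2N)W .$$
Also $\Box F=(f-N)F$ and $\Box F_k=fF_k$, so $\Box|DF|^2=2f|DF|^2-2FW$. By (3), $\Box(Fq)=F\,\Box q+q\,\Box F$. Therefore
$$\Box q=(f+N)q-W .$$
The matrix $M=hD^2h$ satisfies $0\le M\le D^2F$, and $Dq=2M\,Dh/h$. Hence
$$FF^{ij}q_iq_j=2\langle M(D^2F)^{-1}M\,Dh,Dh\rangle\le2\langle M\,Dh,Dh\rangle\le2qW .$$

Let $\phi=\log W+\beta q$ with $\beta=1/(4R^2)$. At a spatial maximum of $\phi$ we have $D\log W=-\beta Dq$, so
$$\partial_t\phi\le\Box\phi=\frac{\Box W}W+\beta^2FF^{ij}q_iq_j+\beta\,\Box q\le(1+\beta q)f+3N-\frac\beta2W .$$
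Since $f\le N\log W$ and $0\le\beta q\le\frac14$, the right side is at most $C-ce^\phi$, where $c,C>0$ depend only on $N$ and $R$. Thus $y=e^{-\max\phi}$ satisfies $y'\ge c-Cy$ almost everywhere. It follows that $y\ge\frac cC(1-e^{-Ct})$, and $W\le 1/y$. ∎

We use the standard interior estimate for concave parabolic equations [10, Ch. 5], [14]:

> Let $G$ be concave and uniformly elliptic, and let $a(x,t)$ be Lipschitz and bounded between positive constants. A smooth solution of $\partial_tu=a\,G(D^2u)$ in a parabolic cylinder is bounded in $C^{2+\alpha,1+\alpha/2}$ away from the parabolic boundary. The bound and $\alpha>0$ depend only on the dimension, the domains, $\sup|u|$, $|G(0)|$, the ellipticity constants and the bounds on $a$.

**Proposition 6.** Let $K_t$ be a solution on $[0,t_1)$ with $t_1\le b$ and $d(K_0,B)\le\rho$, and let $\delta>0$. On $\mathbb S\times[\delta,t_1)$, the matrix $(D^2F)^{-1}$ and each derivative of $F$ are bounded in terms of $N,\rho,b,\delta$ and the order of the derivative.

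*Proof.* By (7), $d(K_t^\circ,B)=d(K_t,B)\le e^{Nb}\rho$. Lemma 5, applied to $K_t$ and to $K_t^\circ$, gives $C^{-1}I\le D^2F\le CI$ for $t\ge\delta/2$. By (5), $F$ is then uniformly Lipschitz in $(x,t)$ on the annulus $\frac12<|x|<2$.

Apply the estimate above with $a=F$, and with $G$ the infimum of the affine functions tangent to $\log\det$ at matrices between $C^{-1}I$ and $CI$. Schauder estimates for the differentiated equation give the higher derivatives. ∎

**Proof of Theorem 1.** Restricted to $\mathbb S$, equation (5) is a strictly parabolic scalar equation, so it has a smooth solution for a short time. If the maximal time $t_1$ were finite, Proposition 6 would show that $K_t$ converges smoothly to a body as $t\uparrow t_1$. The solution could then be continued. Uniqueness follows from (7). ∎

## 4. Convergence and eternal solutions

**Lemma 7.** Along every solution,
$$\frac{d}{dt}P(K_t)=\frac N4\iint_{K_t\times K_t}\big(f(x)-f(y)\big)\big(e^{f(x)}-e^{f(y)}\big)\,dx\,dy\ \ge0. \tag{9}$$
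Equality holds only if $K_t$ is a centred ellipsoid.

*Proof.* From $|K|=\frac1N\int_{\mathbb S}(2F)^{-N/2}$ we get $\frac d{dt}|K|=-\frac N2\int_Kf$. By duality,
$$|K^\circ|=\int_Ke^f,\qquad \frac d{dt}|K^\circ|=-\frac N2\int_{K^\circ}f^*=\frac N2\int_Kfe^f .$$
The product rule gives (9).

If equality holds, then $f$ is constant, so $F^{ij}W_{ij}=S\ge0$ by (8). Being homogeneous of degree $0$, $W$ attains its maximum on the connected set $\mathbb R^N\setminus\{0\}$. By the strong maximum principle $W$ is constant. Hence $S=0$, so $D^3F=0$ and $F$ is a quadratic form. ∎

**Lemma 8.** Let $K$ be a compact convex set with the origin in its interior.

(a) If $P(K)\le p$, then $d(AK,B)\le C(N,p)$ for some $A\in GL(N)$.

(b) If $-K\subset mK$, then $P(K)\le(2m+2)^N$.

(c) $P(K)\ge c(N)>0$.

*Proof.* Choose $v_1,\dots,v_N\in K$ maximizing $|\det(v_1,\dots,v_N)|$. After a linear map, $v_i=e_i$. By Cramer's rule,
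$$\operatorname{conv}(0,e_1,\dots,e_N)\subset K\subset[-1,1]^N .$$
So $|K|\ge1/N!$ and $K^\circ\supset N^{-1/2}B$, which gives (c).

If $y\in K^\circ$, then $K^\circ$ contains the convex hull of $y$ and $N^{-1/2}B$. Hence $c|y|\le|K^\circ|\le N!\,p$, which gives (a).

In (b), $K$ contains $e_i$ and $-e_i/m$, so $K^\circ\subset[-m,1]^N$. ∎

**Proof of Theorem 2.** Symmetric bodies have $P\le4^N$ by Lemma 8(b).

Suppose now that $P(K_t)$ is bounded. Let $t_j\to+\infty$; for a solution on $\mathbb R$ we also allow $t_j\to-\infty$. By monotonicity, $P(K_t)$ has a finite limit $p$ at that end of the time axis.

By Lemma 8(a) and linear invariance, there are solutions $K^j_t$, $t\ge-1$, such that $K_t^j$ is a linear image of $K_{t_j+t}$ and $d(K^j_{-1},B)\le C$. By Proposition 6, a subsequence converges smoothly for $t\in[0,1]$ to a solution with $P\equiv p$. By Lemma 7 this solution consists of centred ellipsoids. In particular $p=\omega^2$.

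(a) We have shown that every sequence $t_j\to\infty$ has a subsequence along which linear images of $K_{t_j}$ converge smoothly to $B$. Hence $A_tK_t\to B$ smoothly for suitable $A_t$. The number $\max|\nabla^kT|_g$ is invariant under linear maps, is continuous under smooth convergence, and vanishes for $B$. So it tends to $0$.

(b) The monotone function $P(K_t)$ tends to $\omega^2$ at both ends of $\mathbb R$. It is therefore constant, and Lemma 7 applies. ∎

## 5. Proof of Theorem 3

The implications $2\Rightarrow3$ and $4\Rightarrow5$ are clear. By (4), $\mathcal A(K)=N\int_Ke^{f/2}$, so $\mathcal A\le N\sqrt P$ by the Cauchy–Schwarz inequality. Since $|\mathbb S|=N\omega$, Theorem 2(a) gives $1\Rightarrow4$. It remains to prove $1\Rightarrow2$, $3\Rightarrow1$ and $5\Rightarrow1$.

### 5.1. Exponential convergence: $1\Rightarrow2$

This is an elementary case of the Łojasiewicz–Simon method [12, 2]. Let $\tilde F$ and $\tilde f$ belong to the bodies $A_tK_t\to B$. Let $\Pi$ be the orthogonal projection of $L^2(\mathbb S)$ onto the quadratic forms, that is, onto the spherical harmonics of degrees $0$ and $2$.

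On symmetric matrices near $I$, the maps $A\mapsto\Pi(\tilde F\circ A)$ converge in $C^1$ to $A\mapsto\frac12|Ax|^2$, whose differential at $I$ is invertible. By the inverse function theorem we may adjust $A_t$ so that, for large $t$,
$$\tilde F=\tfrac12|x|^2+u,\qquad \Pi u=0,\qquad u\to0\ \text{ in }C^\infty(\mathbb S).$$

On $\mathbb S$ we have $\Delta u=(\Delta_{\mathbb S}+2N)u$. The kernel of $\Delta_{\mathbb S}+2N$ consists of the harmonics of degree $2$. Hence $\|u\|_{H^2}\le C\|\Delta u\|_{L^2}$, with norms taken on $\mathbb S$. Both $u$ and $\Delta u$ have mean zero.

Let $\bar f$ be the mean of $\tilde f=\Delta u+O(|D^2u|^2)$ over $\mathbb S$. The right side of (9) is invariant under linear maps, so for large $t$
$$\|u\|_{H^2}^2\le C\|\tilde f-\bar f\|_{L^2}^2\le C'\,\frac{dP}{dt}. \tag{10}$$
On the other hand,
$$N^2P=\int_{\mathbb S}(1+2u)^{-N/2}\cdot\int_{\mathbb S}(1+2u)^{-N/2}\det(I+D^2u).$$
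The terms linear in $u$ integrate to zero. Therefore
$$0\le\omega^2-P\le C\|u\|^2_{H^2}\le C'\,\frac{dP}{dt},$$
and so $\omega^2-P\le Ce^{-ct}$.

The functions $\tilde f$ are uniformly Lipschitz on $\mathbb S$, so $(\operatorname{osc}f)^{n+2}\le C\|\tilde f-\bar f\|^2_{L^2}$. By (10) and Hölder's inequality,
$$\int_t^{t+1}\operatorname{osc}f\le C\big(\omega^2-P(K_t)\big)^{1/(n+2)}\le C'e^{-c't}.$$
The function $\hat F=F/F(e_1,t)$ belongs to a dilate of $K_t$, and $|\partial_t\log\hat F|\le\operatorname{osc}f$. Thus $\log\hat F$ converges uniformly on $\mathbb S$, at an exponential rate.

Finally, $\hat F=\tilde F\circ\hat A_t$, where $\hat A_t$ is a multiple of $A_t$. Both $\hat F$ and $\tilde F$ are uniformly comparable to $|x|^2$, so $\hat A_t$ and $\hat A_t^{-1}$ are bounded. Hence $\hat F$ is bounded in every $C^k(\mathbb S)$, and its limit is a positive definite quadratic form. Interpolation gives exponential convergence in every $C^k$. ∎

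### 5.2. Small Tchebychev field: $3\Rightarrow1$

We use Minkowski's classical inclusion [11]: a compact convex set $Q\subset\mathbb R^N$ with nonempty interior and centroid $c$ satisfies
$$-(Q-c)\subset N(Q-c). \tag{11}$$
Also, if $2n|T|_g\le L$, then (4) gives, for every vector $\xi$,
$$|hf_\xi|\le L\sqrt{F_{\xi\xi}}. \tag{12}$$

Since $P$ is nondecreasing, the next lemma proves $3\Rightarrow1$.

**Lemma 9.** If a body satisfies $|T|_g\le\frac1{8n(n+2)}$, then $P\le(4N+2)^N$.

*Proof.* Here (12) holds with $L=\frac1{4(N+1)}$. Let $\mathbb E$ denote the average over $\mathbb S$ with weight $h^{-N}e^f$. The substitution $y=DF(x)$ shows that the centroid of $K^\circ$ is $c=\frac N{N+1}\mathbb E[Dh]$.

Fix $\xi\ne0$ with $m:=h(-\xi)\ge h(\xi)$. Then $|h_\xi|\le m$, because $Dh\in K^\circ$. If $V$ is homogeneous of degree $-n$, the divergence theorem on an annulus gives $\int_{\mathbb S}V_\xi=0$. Taking $V=h^{-n}e^f$ and $V=h^{-n}e^fh_\xi$, we get
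$$n\,\mathbb E[h_\xi]=\mathbb E[hf_\xi],\qquad \sigma^2:=\mathbb E[F_{\xi\xi}]=N\,\mathbb E[h_\xi^2]-\mathbb E[hf_\xi h_\xi].$$
By (12), the second identity gives $\sigma^2\le Nm^2+m\sigma$, so $\sigma\le Nm$. The first then gives $|c\cdot\xi|\le L\sigma/n\le2Lm$. By (11) for $K^\circ$,
$$m\le Nh(\xi)+(N+1)|c\cdot\xi|\le Nh(\xi)+m/2 .$$
Thus $h(-\xi)\le2Nh(\xi)$ for all $\xi$, that is, $-K\subset2NK$. Apply Lemma 8(b). ∎

### 5.3. Bounded area: $5\Rightarrow1$

This follows from the next two lemmas. The first is a version of [8, Lemma 5.1], proved here directly from (5).

**Lemma 10.** A solution on $[t_0,\infty)$ satisfies $n^2|T|_g^2\le N\big(N+4+\frac1{t-t_0}\big)$. In particular, $|T|_g$ is bounded on every solution defined on $\mathbb R$.

*Proof.* Let $Q=F^{ij}f_if_j$ and $\theta=FQ=2n^2|T|_g^2$. Equation (5) gives
$$\partial_tF_{ij}=fF_{ij}+F_if_j+F_jf_i+Ff_{ij},$$
so $\Box f=Nf$ by (3). By linear invariance, we may compute at a point where $D^2F=I$. There $F_if_i=0$, and
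$$\Box f_i=Nf_i+F_if_{aa}-FF_{abi}f_{ab},\qquad \Box F^{ij}=-f\delta_{ij}-F_if_j-F_jf_i-FF_{abi}F_{abj}.$$
Put $H=D^2f$ and $E_{ij}=F_{ijk}f_k$, so that $\operatorname{tr}E=Q$. The product rule gives
$$\Box Q=(2N-f)Q-F\big(|E|^2-2\langle E,H\rangle+2|H|^2\big).$$
The last bracket is at least $\frac12|E|^2\ge Q^2/(2N)$. Since $Q$ has degree $-2$, (3) gives
$$\Box\theta=F\,\Box Q+(f-N)\theta+4\theta\le(N+4)\theta-\frac{\theta^2}{2N}.$$
The function $2N\big(N+4+\frac1{t-t_0}\big)$ is a supersolution, so the maximum principle proves the claim. ∎

**Lemma 11.** If a body satisfies $2n|T|_g\le L$ and $\mathcal A\le L$, then $P\le C(N,L)$.

*Proof.* Fix $x\in\partial K$, and put $v=f(x)$ and $y=DF(x)$. We claim that the set $\Sigma_v=\{h\le\frac32,\ |f-v|\le L\}$ satisfies
$$\int_{\Sigma_v}e^{f/2}\ge c(N,L)>0. \tag{13}$$

The nonnegative convex functions
$$u(z)=F(x+z)-F(x)-y\cdot z,\qquad u^*(w)=F^*(y+w)-F^*(y)-x\cdot w$$
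are Legendre transforms of each other. Let $U=\{u\le\frac14\}$ and $U^*=\{u^*\le\frac14\}$. If $w\in\frac14U^\circ$, then $w\cdot z-u(z)$ is at most $\frac14$ on $U$, and by convexity at most $0$ outside $U$. So $U^*\supset\frac14U^\circ$, and $|U||U^*|\ge c(N)$ by Lemma 8(c).

Since $u(-x)=\frac12$, the set $x+U$ avoids the origin. For $z\in U$ put $\gamma(s)=u(sz)$. In the metric $D^2F$, the segment from $x$ to $x+z/2$ has length
$$\int_0^{1/2}\sqrt{\gamma''}\le\sqrt{\tfrac12\gamma'(\tfrac12)}\le\sqrt{\gamma(1)}\le\tfrac12 .$$
As $|h_\xi|\le\sqrt{F_{\xi\xi}}$, we have $\frac12\le h\le\frac32$ on this segment. Then (12) gives $|f-v|\le L$ on it. Hence $\Sigma_v\supset x+\frac12U$.

The map $DF$ is an isometry from $D^2F$ to $D^2F^*$, with $h^*\circ DF=h$ and $f^*\circ DF=-f$. So the same argument gives $DF(\Sigma_v)\supset y+\frac12U^*$. Now (13) follows from
$$\Big(\int_{\Sigma_v}e^{f/2}\Big)^2\ge e^{-L}\,|\Sigma_v|\int_{\Sigma_v}e^f\ge e^{-L}4^{-N}|U||U^*| .$$

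Values of $f$ spaced $3L$ apart give disjoint sets $\Sigma_v\subset\frac32K$, and $\int_{\frac32K}e^{f/2}=(\frac32)^N\mathcal A/N$. The range of $f$ is an interval, so (13) bounds $\operatorname{osc}f$. Finally,
$$P=|K|\int_Ke^f\le e^{\operatorname{osc}f}(\mathcal A/N)^2.\qquad∎$$

This completes the proof of Theorem 3.

## 6. Proof of Theorem 4

The linearization of (5) at $B$ is $\partial_tu=\frac12(\Delta_{\mathbb S}+2N)u$. First harmonics, which correspond to translations, grow like $e^{(n+2)t/2}$. This explains why the position of the origin matters, but it is not used below.

**(a)** We remove the instability by choosing the initial position, much as Chou and Wang [4] choose the initial scale for the logarithmic Gauss curvature flow.

Translate $K$ so that its centroid is the origin. For $z\in\operatorname{int}K$, let $K^z_t$ be the solution starting at $K-z$, and let $c(z,t)$ be its centroid. By (7), $c(z,t)$ and $P(K^z_t)$ are continuous in $(z,t)$. Put
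$$Z_t=\{z\in\operatorname{int}K:\ P(K_t^z)\le(2N+2)^N\}.$$
By Lemma 7, these sets decrease as $t$ increases. They are compact, because $|(K-z)^\circ|\to\infty$ as $z\to\partial K$. By (11) and Lemma 8(b), every zero of $c(\cdot,t)$ lies in $Z_t$.

Choose $r<1$ with $Z_0\subset\operatorname{int}(rK)$. Then $c(\cdot,t)$ never vanishes on $\partial(rK)$, and $c(z,0)=-z$. By homotopy invariance of the Brouwer degree, $c(\cdot,t)$ has a zero for every $t$. So every $Z_t$ is nonempty, and there is a point $z\in\bigcap_tZ_t$. For this $z$, $P(K^z_t)$ is bounded.

**(b)** By Jensen's inequality,
$$P(B+a)=\frac\omega N\int_{\mathbb S}(1+a\cdot x)^{-N}dx>\omega^2 .$$
Since $P(K_t)$ is nondecreasing, it cannot tend to $\omega^2$. By Theorem 2(a) it tends to infinity. In particular, no linear images of $K_t$ converge to a centred ellipsoid. Lemma 9 gives the lower bound for $\max|T|_g$. This disproves (J2).

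**(c)** Take nonzero $a_j\to0$. By (b), for large $j$ the solution starting at $B+a_j$ reaches $P=2\omega^2$ at some time $t_j$. By (7), $t_j\to\infty$. Shift time and apply Lemma 8(a) and linear invariance. This gives solutions $K^j_t$, $t\ge-t_j$, with
$$P(K_0^j)=2\omega^2,\qquad d(K_0^j,B)\le C .$$

Let $1-t_j\le t\le0$. Then $P(K^j_{t-1})\le2\omega^2$. Normalizing at time $t-1$ by Lemma 8(a) and applying Proposition 6, we get $\operatorname{osc}f\le C$ at time $t$, with $C$ independent of $j$ and $t$.

By (6), every body $K$ satisfies $\min f\le Nd(K,B)$ and $\max f\ge-Nd(K,B)$. Therefore
$$|\partial_t\log F|=|f|\le C+Nd(K_t^j,B).$$
Gronwall's inequality, applied backwards from $t=0$, gives $d(K_t^j,B)\le Ce^{N|t|}$ on $[1-t_j,0]$.

By Proposition 6, a subsequence converges smoothly on compact time intervals to a solution $K_t$, $t\in\mathbb R$, with $P(K_0)=2\omega^2$. Its Tchebychev field is bounded, by Lemma 10.

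No $K_t$ is a centred ellipsoid. Indeed, a centred ellipsoid remains one under the flow and has $P=\omega^2$, whereas $P(K_t)\ge2\omega^2$ for all $t\ge0$. This disproves (J3). ∎

I do not know whether the point $z$ in Theorem 4(a) is always unique.
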